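\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}

\title{Perfect tilings with odd cycles and other\\ near-partite $k$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Nie, Yang and Zhang [arXiv:2508.12311] proved that minimum codegree $2n/(2k-1)$ forces a perfect tiling of a large $n$-vertex $k$-graph with the generalised triangle $T_k$. They conjectured that the same bound plus a constant suffices for a rainbow tiling. We prove this with constant zero, as one case of a tiling theorem for a class of $k$-graphs $F$ obtained from $k$-partite $k$-graphs by adding edges that contain a vertex of degree one. Under explicit conditions on $F$, the ordinary and rainbow thresholds both equal $\tau(F)n/v(F)$ up to an additive constant, where $\tau$ is the vertex cover number, and one further condition makes this value exact. In particular, the exact threshold is $(\ell+1)n/(2v(F))$ for every $k$-uniform cycle $F$ of odd length $\ell$ with a vertex of degree one, whatever the sizes of the intersections of consecutive edges. The generalised triangle is one such cycle.
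\end{abstract}

\section{Introduction}

Throughout the paper $k\ge3$, and a \emph{$k$-graph} is a $k$-uniform hypergraph. For a $k$-graph $H$ and a set $S$ of $k-1$ vertices, let $N_H(S)$ be the set of vertices $v$ such that $S\cup\{v\}$ is an edge. The \emph{minimum codegree} $\delta(H)$ is the least value of $|N_H(S)|$. A \emph{perfect $F$-tiling} of $H$ is a collection of copies of $F$ whose vertex sets partition $V(H)$. We write $v(F)$ for the order of $F$ and $\tau(F)$ for the least size of a \emph{vertex cover}, that is, of a set meeting every edge. When $v(F)\mid n$, let $\delta(n,F)$ be the least integer $d$ such that every $n$-vertex $k$-graph $H$ with $\delta(H)\ge d$ has a perfect $F$-tiling.

\begin{problem}
Given a $k$-graph $F$, determine $\delta(n,F)$ for large $n$.
\end{problem}

K\"uhn and Osthus~\cite{KO} solved the corresponding problem for graphs up to an additive constant, following the theorems of Corr\'adi and Hajnal~\cite{CH} and Hajnal and Szemer\'edi~\cite{HSz} on cliques. For hypergraphs, most is known when $F$ is $k$-partite. R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} settled the case of a single edge. Mycroft~\cite{Myc} bounded $\delta(n,F)$ for every $k$-partite $F$ in terms of the smallest vertex class and two greatest common divisors. His bound is asymptotically sharp for complete $k$-partite $F$, and Gao, Han and Zhao~\cite{GHZ} showed that its error term cannot in general be made constant. The exact threshold for loose cycles is due to Czygrinow~\cite{Cz} for $k=3$ (see also~\cite{GH}) and to Gao, Han and Zhao~\cite{GHZ} for $k\ge4$.

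Few thresholds are known when $F$ is not $k$-partite. They have been found exactly for $K_4^3$~\cite{KM} (see also~\cite{LM}) and $K_4^{3-}$~\cite{HLTZ}, and asymptotically for certain long tight cycles~\cite{HLS}. For recent bounds on larger cliques see~\cite{DHLP}. Lang~\cite{Lang} expressed the asymptotic threshold of any $F$ as the maximum of a space, a divisibility and a covering threshold, which must then be computed for the tile at hand.

The work closest to ours concerns the \emph{generalised triangle} $T_k$. It has vertex set $[2k-1]$ and edges $[k]$, $[k-1]\cup\{k+1\}$ and $\{k,\dots,2k-1\}$. The next theorem was proved by Bowtell, Kathapurkar, Morrison and Mycroft~\cite{BKMM} for $k=3$ and by Liu, Nie, Yang and Zhang~\cite{LNYZ} in general.

\begin{theorem}[\cite{BKMM,LNYZ}]\label{thm:old}
For large $n$ divisible by $2k-1$ we have $\delta(n,T_k)=\frac{2n}{2k-1}$.
\end{theorem}

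We extend Theorem~\ref{thm:old} to a general class of tiles, weaken its degree hypothesis, and prove it in rainbow form. The tiles have the following shape.

\begin{definition}
A \emph{frame} of a $k$-graph $F$ is a partition $V(F)=Z\cup X_1\cup\dots\cup X_k$, with $Z$ and $X_1$ nonempty, such that:
\begin{enumerate}[(F1)]
\item every edge is either \emph{inner}, having one vertex in each $X_i$, or \emph{outer}, having exactly one vertex in $Z$ and none in $X_1$;
\item every $z\in Z$ lies in exactly one edge, denoted by $e_z$;
\item $C:=X_1\cup Z$ is a minimum vertex cover of $F$.
\end{enumerate}
The \emph{core} $K$ is the $k$-graph formed by the inner edges on $V(F)\setminus Z$. The frame is \emph{complete} if $K$ is complete $k$-partite apart from isolated vertices.
\end{definition}

An outer edge may have several vertices in one class, so $F$ need not be $k$-partite. Divisibility is governed by the following notions, modelled on Kempe changes and on the invariants in~\cite{Myc}.

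\begin{definition}
A \emph{switch} of a frame is a pair $(W,W')$, with $W\subseteq X_i$ and $W'\subseteq X_j$ for some $i\ne j$, such that every inner edge meets both sets or neither. It is \emph{free} if no outer edge meets $W\cup W'$. Put $\omega(W)=|W|-\sum_{z\in Z}|e_z\cap W|$.
\begin{itemize}
\item The frame is \emph{coprime} if the sizes of the sets occurring in free switches have greatest common divisor $1$.
\item Its \emph{index} $g$ is the greatest common divisor of the numbers $\omega(W)-\omega(W')$ over all switches. If $g\neq1$, then $p$ denotes the least prime dividing $g$ (so $p=2$ if $g=0$).
\item The frame is \emph{triangular} if it has a switch with $W\subseteq X_1$ and $|W'|=|W|+1$ such that exactly one outer edge meets $W'$, and does so in two vertices. In this case $\omega(W)-\omega(W')=1$, so $g=1$.
\end{itemize}
\end{definition}

\begin{theorem}[Main result]\label{thm:main}
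Let $F$ be an $s$-vertex $k$-graph with a coprime frame of index $g$, and let $\tau=\tau(F)$. The following hold for large $n$ divisible by $s$.
\begin{enumerate}[\upshape(i)]
\item If the frame is triangular, then $\delta(n,F)=\tau n/s$.
\item If $g=1$, then $\tau n/s\le\delta(n,F)\le\tau n/s+s^2$.
\item If $g\ne1$, then $\delta(n,F)\le\max\{\tau/s,1/p\}\,n+o(n)$, with equality if the frame is complete.
\end{enumerate}
\end{theorem}

The lower bound $\tau n/s$ comes from the usual space barrier. Fix a set $A$ of $\tau n/s-1$ vertices, and let $H_{\rm ext}$ consist of all $k$-sets meeting $A$. Then $\delta(H_{\rm ext})=|A|$. Each copy of $F$ uses at least $\tau$ vertices of $A$, so there is no perfect tiling. In Section~\ref{sec:remarks} we show that the term $s^2$ is optimal up to a factor $2+o(1)$ and that coprimality cannot be omitted.

To recover Theorem~\ref{thm:old}, take
\[
Z=\{2k-1\},\quad X_1=\{1\},\quad X_2=\{k,k+1\},\quad X_3=\{2\},
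\]
and $X_j=\{j-1,k+j-2\}$ for $4\le j\le k$. The switch $(X_1,X_3)$ shows that this frame of $T_k$ is coprime, and $(X_1,X_2)$ shows that it is triangular. Both properties survive if we add every transversal of $X_1,\dots,X_k$ as an edge. Thus codegree $2n/(2k-1)$ already forces a perfect tiling with a $(2k-1)$-vertex supergraph of $T_k$ having $2^{k-2}+1$ edges.

A \emph{cycle of length $\ell\ge3$} is a $k$-graph with $\ell$ cyclically ordered edges, in which two edges intersect exactly when they are consecutive, and every vertex has degree one or two. The intersections may have any sizes. Loose cycles are examples, and so is $T_k$.

\begin{corollary}\label{cor:cycles}
Let $F$ be an $s$-vertex $k$-uniform cycle of odd length $\ell$, and let $n$ be a large multiple of $s$. Then $\delta(n,F)=\frac{(\ell+1)n}{2s}$ if and only if $F$ has a vertex of degree one.
\end{corollary}

Such a cycle has $\tau=(\ell+1)/2$, so it is not $k$-partite if $s<k(\ell+1)/2$. This happens for every $k$ and every odd $\ell$: take intersections of sizes $k-1,1,\dots,k-1,1,1$. Our second application concerns dense tiles, which are not $k$-partite as soon as some $b_i\geq 2$.

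\begin{corollary}\label{cor:complete}
Take a complete $k$-partite $k$-graph with class sizes $a_1,\dots,a_k$, of which $a_1$ is smallest. Form an $s$-vertex $k$-graph $F$ by adding an edge with at least one new vertex and with $b_i$ vertices in the $i$th class. Suppose that $b_1=b_2=0$, that $\gcd(a_1,a_2)=1$, and that $a_i>a_1$ whenever $b_i>0$. Put $g=\gcd\{a_i-b_i-a_1:i\in[k]\}$. If $g=1$, then $\delta(n,F)=(a_1+1)n/s+O(1)$. Otherwise $\delta(n,F)=\max\{(a_1+1)/s,1/p\}\,n+o(n)$, where $p$ is the least prime dividing $g$.
\end{corollary}

\subsection{Rainbow tilings}

Suppose that $F$ has $s$ vertices and $f$ edges, and let $\cH=(H_i)_{i\in I}$ be a family of $|I|=fn/s$ $k$-graphs on a common $n$-set $V$. A \emph{perfect rainbow $F$-tiling} is a perfect $F$-tiling of $V$ whose edges can be listed as $(e_i)_{i\in I}$ with $e_i\in E(H_i)$. The exact codegree threshold for rainbow perfect matchings was found by Lu, Wang and Yu~\cite{LWY}. For $T_k$, the papers~\cite{BKMM,LNYZ} use~\cite{Lang} to show that $\delta(H_i)\ge\frac{2n}{2k-1}+o(n)$ suffices. Both propose that the error term can be replaced by a constant.

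Given a frame, set
\[
\kappa=\begin{cases}0&\text{if it is triangular,}\\ s^2&\text{otherwise,}\end{cases}
\qquad
\rho=\begin{cases}0&\text{if }g=1,\\ 1/p&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:rainbow}
Let $F$ be a $k$-graph with $s$ vertices, $f$ edges and a coprime frame, and let $\tau=\tau(F)$. For every $\alpha>0$ there is $\eps>0$ such that the following holds for all large $n$ divisible by $s$. Suppose that a family $\cH=(H_i)_{i\in I}$ of $fn/s$ $k$-graphs on an $n$-set $V$ satisfies
\begin{enumerate}[\upshape(D1)]
\item $\delta(H_i)\ge(\rho+\alpha)n$ for every $i\in I$, and
\item $|N_{H_i}(S)|\ge\tau n/s+\kappa$ for all but at most $\eps n^k$ pairs $(S,i)\in\binom V{k-1}\times I$.
\end{enumerate}
Then $\cH$ has a perfect rainbow $F$-tiling.
\end{theorem}

Consequently Theorem~\ref{thm:main} and its corollaries also hold for the rainbow threshold. For $T_k$ we have $\rho=\kappa=0$, so the conjecture of~\cite{BKMM,LNYZ} is true with constant zero. Theorem~\ref{thm:rainbow} improves Theorem~\ref{thm:old} even when all the $H_i$ coincide, since $\eps n^{k-1}$ of the $(k-1)$-sets may then have codegree as small as $\alpha n$.

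\subsection{Proof strategy}

Until the end of Section~\ref{sec:extremal}, fix $F$ and its coprime frame, and put $n=sN$ and $r=s+f$. We take $I$ disjoint from $V$ and call its members \emph{colours}. Write $N_i(S)$ for $N_{H_i}(S)$. A \emph{coloured edge} is a pair $(e,i)$ with $e\in E(H_i)$. A pair $(S,i)$ is \emph{deficient} if $|N_i(S)|<\tau N+\kappa$.

A \emph{placement} is a pair of maps $\psi:V(F)\to V$ and $\chi:E(F)\to I$. It \emph{realises} an edge $e$ of $F$ if $\psi(e)\in E(H_{\chi(e)})$. It is a \emph{rainbow copy} if both maps are injective and every edge is realised. As in~\cite{CHWW,Lang}, we treat colours as extra vertices. Let $J$ be the $r$-graph on $V\cup I$ whose edges are the sets $\psi(V(F))\cup\chi(E(F))$ given by rainbow copies. Each edge of $J$ arises from boundedly many rainbow copies, and our goal is a perfect matching in $J$. Members of $V\cup I$ are called \emph{elements}. A set of elements is \emph{balanced} if it has $sq$ vertices and $fq$ colours for some integer $q$.

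Following~\cite{GHZ,BKMM,LNYZ}, we treat families close to $H_{\rm ext}$ separately.

\begin{definition}
The family $\cH$ is \emph{$\gamma$-extremal} if some set of $(s-\tau)N$ vertices contains at most $\gamma n^{k+1}$ coloured edges.
\end{definition}

\begin{lemma}[Extremal case]\label{lem:extremal}
Let $1/n\ll\gamma\ll\alpha$ and $\eps\le\gamma$. If $\cH$ satisfies {\upshape(D1)} and {\upshape(D2)} and is $\gamma$-extremal, then $J$ has a perfect matching.
\end{lemma}

For the other families we use the absorption method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}.

\begin{lemma}[Absorbing lemma]\label{lem:absorbing}
Let $1/n\ll\xi\ll\theta,\alpha$. If $\cH$ satisfies {\upshape(D1)}, then there is a balanced set $\cA$ of size at most $\theta n$ such that $J[\cA\cup R]$ has a perfect matching for every balanced set $R$ disjoint from $\cA$ with $|R|\le\xi n$.
\end{lemma}

The main new idea is in the proof of this lemma. The lattice method of~\cite{KM,Han}, as applied in~\cite{LNYZ}, partitions the host hypergraph and then merges the parts. We instead compute the lattice generated by copies of $F$ inside a fixed infinite $k$-graph, all of whose finite subgraphs occur abundantly in the host. No partition of the host is needed, and the argument is the same for every $k$.

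\begin{lemma}[Almost cover lemma]\label{lem:cover}
Let $1/n\ll\eps\ll\xi\ll\theta\ll\gamma$. Suppose that $\cH$ satisfies {\upshape(D2)} and is not $\gamma$-extremal. Then for every balanced set $\cA$ of size at most $\theta n$, some matching in $J-\cA$ covers all but at most $\xi n$ elements of $J-\cA$.
\end{lemma}

\begin{proof}[\bf Proof of Theorem~\ref{thm:rainbow}]
Choose $1/n\ll\eps\ll\xi\ll\theta\ll\gamma\ll\alpha$. By Lemma~\ref{lem:extremal} we may assume that $\cH$ is not $\gamma$-extremal. Take $\cA$ from Lemma~\ref{lem:absorbing} and a matching in $J-\cA$ from Lemma~\ref{lem:cover}. The elements of $J-\cA$ that it misses form a balanced set $R$ of size at most $\xi n$. A perfect matching of $J[\cA\cup R]$ completes it.
\end{proof}

\noindent\textbf{Notation.} Constants in a hierarchy such as $a\ll b\ll c$ are chosen from right to left, each sufficiently small in terms of $F$ and those to its right. Constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $F$. We write $S+x$ for $S\cup\{x\}$. A set of $s$ vertices \emph{supports} $F$ if it is the vertex set of a copy of $F$.

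\section{Absorbing}\label{sec:absorbing}

\subsection{Main tools}

We use the standard counting form of a theorem of Erd\H os~\cite{Erd}.

\begin{lemma}\label{lem:jensen}
Let $Y_1,\dots,Y_q$ be finite nonempty sets, and let $E\subseteq Y_1\times\dots\times Y_q$ have density $d$. Choose at most $t$ members of each $Y_j$, uniformly and independently. With probability at least $d^{\,t^q}$, every tuple formed by one chosen member of each $Y_j$ lies in $E$.
\end{lemma}

\begin{proof}
Start with one random member of each set. For $j=1,\dots,q$ in turn, replace the member of $Y_j$ by $t$ independent ones. Conditional on the other choices, this raises the probability of success to the power $t$. Now apply Jensen's inequality at each step.
\end{proof}

A \emph{partial copy} is an injective placement of $V(F)\setminus Z$ and $E(F)$ that realises every inner edge. It is completed to a rainbow copy by sending each $z\in Z$ in turn to an unused vertex of $N_{\chi(e_z)}(\psi(e_z\setminus\{z\}))$. Under (D1) there are at least $(\alpha n/2)^{|Z|}$ completions.

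\begin{lemma}\label{lem:partial}
Let $1/n\ll\mu\ll d$, let $Y_1,\dots,Y_k\subseteq V$ and let $D\subseteq I$. Suppose that at least $dn^{k+1}$ tuples $(v_1,\dots,v_k,i)\in Y_1\times\dots\times Y_k\times D$ satisfy $\{v_1,\dots,v_k\}\in E(H_i)$. Then at least $\mu n^{r-|Z|}$ partial copies send each $X_j$ into $Y_j$ and use only colours in $D$.
\end{lemma}

\begin{proof}
All $k+1$ sets have size $\Omega(d)n$. Apply Lemma~\ref{lem:jensen} to the given tuples, and discard the $O(n^{r-|Z|-1})$ placements that are not injective.
\end{proof}

In particular, (D1) implies that $J$ has at least $\mu n^r$ edges whenever $1/n\ll\mu\ll\alpha$.

A \emph{connector} for two elements $x,x'$ is a set $W$ avoiding both such that $J[W+x]$ and $J[W+x']$ have perfect matchings. The next lemma is proved in Section~\ref{sec:transferrals}.

\begin{lemma}\label{lem:connectors}
There is an integer $t$, depending only on $F$, with the following property. If $1/n\ll\mu\ll\alpha$ and {\upshape(D1)} holds, then any two distinct vertices, and any two distinct colours, have at least $\mu n^t$ connectors of size $t$.
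\end{lemma}

The absorbing lemma follows by the argument of Lo and Markstr\"om~\cite{LM}.

\begin{proof}[\bf Proof of Lemma~\ref{lem:absorbing}]
Let $\xi\ll\pi\ll\mu'\ll\mu\ll\alpha,\theta$, and put $h=r(t+1)$. An \emph{absorber} for a balanced $r$-set $R$ is an $h$-set $Y$ disjoint from $R$ such that $J[Y]$ and $J[Y\cup R]$ have perfect matchings.

To construct one, choose an edge $R'$ of $J$ disjoint from $R$, and a bijection $x\mapsto x'$ from $R$ to $R'$ that sends vertices to vertices. Then choose disjoint connectors $W_x$ of size $t$ for the pairs $x,x'$, all avoiding $R\cup R'$. Put $Y=R'\cup\bigcup_xW_x$. The sets $W_x+x'$ give a perfect matching of $J[Y]$. The sets $W_x+x$, together with $R'$, give one of $J[Y\cup R]$. By Lemma~\ref{lem:connectors}, every $R$ therefore has at least $\mu'n^h$ absorbers.

Select each $h$-set of elements independently with probability $\pi n^{1-h}$. By the inequalities of Markov and Chernoff, some outcome has $O(\pi)n$ members and $O(\pi^2)n$ intersecting pairs, and contains at least $\pi\mu'n/2$ absorbers for every $R$. Delete the members that meet another member or span no perfect matching of $J$. The union $\cA$ of the rest is balanced and has size at most $\theta n$. Every balanced $r$-set retains at least $\xi n$ absorbers. Given a balanced set of size at most $\xi n$ outside $\cA$, split it into balanced $r$-sets and assign distinct absorbers to them.
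\end{proof}

\subsection{Building transferrals}\label{sec:transferrals}

Colours play no role here until the proof of Lemma~\ref{lem:connectors}. A \emph{pattern} is a finite $k$-graph with two distinguished vertices $u,u'$, its \emph{roots}. A \emph{subpattern} is a finite subgraph containing the roots. We use two operations on patterns.
\begin{itemize}
\item An \emph{extension} adds one vertex, which is either isolated or lies in a single edge with $k-1$ old vertices.
\item The \emph{$t$-blowup} replaces each non-root vertex $x$ by a $t$-set $B_x\ni x$, these sets being disjoint, and each edge by all transversals of the corresponding sets. The roots remain single vertices.
\end{itemize}
Let $H$ be an $n$-vertex $k$-graph with $\delta(H)\ge\alpha n$, and fix distinct $v,v'\in V(H)$. The \emph{density} of a pattern with $q$ non-root vertices is $n^{-q}$ times its number of embeddings in $H$ with $u\mapsto v$ and $u'\mapsto v'$. Suppose that this density is at least $\mu$ and that $n$ is large. Then every subpattern has density at least $\mu$, and every extension has density at least $\alpha\mu/2$. By Lemma~\ref{lem:jensen}, applied to the set of embeddings, the $t$-blowup has density at least $\mu^{t^q}/2$.

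Given a pattern $P$, put $P_0=P$. Form $P_{j+1}$ from $P_j$ by making one extension at every $(k-1)$-subset of $V(P_j)$ and then taking the $2$-blowup. The \emph{closure} of $P$ is the infinite $k$-graph $\overline P=\bigcup_jP_j$. Each subpattern of $\overline P$ lies in some $P_j$, so the following hold.
\begin{enumerate}[(C1)]
\item Every $(k-1)$-set of vertices of $\overline P$ lies in infinitely many edges.
\item For every $t$, each subpattern of $\overline P$ extends to its $t$-blowup inside $\overline P$.
\item If $P$ has density at least $\mu>0$ and $n$ is large, then the density of a subpattern $Q$ of $\overline P$ is at least a positive constant depending only on $P$, $Q$, $\mu$ and $\alpha$.
\end{enumerate}
Let $P^\circ=\overline P-\{u,u'\}$. Let $G$ be the free abelian group on $V(P^\circ)$, modulo the subgroup generated by the sums $\sum_{x\in V(F')}x$ over all copies $F'$ of $F$ in $P^\circ$. Write $\phi(x)$ for the class of $x$ in $G$, and $\phi(S)=\sum_{x\in S}\phi(x)$. Thus $\phi(S)=0$ whenever $S$ supports $F$. By (C1), any embedding of the core $K$ in $P^\circ$ extends to an embedding of $F$ in $P^\circ$, with the images of $Z$ outside any given finite set.

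\begin{lemma}\label{lem:group}
The following hold for every pattern $P$.
\begin{enumerate}[\upshape(a)]
\item Let $S+x$ be an edge of $P^\circ$ and let $S+x'$ be another edge of $\overline P$. Then there is an $(s-1)$-set $R\subseteq V(P^\circ)$ such that $R+x$ and $R+x'$ both support $F$. In particular, $\phi(x)=\phi(x')$ if $x'$ is not a root.
\item All edges $e$ of $P^\circ$ have the same value $\phi(e)$.
\item $g\,(\phi(x)-\phi(y))=0$ for all $x,y\in V(P^\circ)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take the $s$-blowup of the two edges. Embed $K$ with $X_1$ in $B_x$, using $x$ itself, and with the other classes in the sets $B_w$, $w\in S$. Extend to a copy of $F$ avoiding $x'$. As no outer edge meets $X_1$, replacing $x$ by $x'$ gives another copy.

It follows that $\phi$ is constant on each class of a blowup of an edge of $P^\circ$. For (b) and (c) we use the following construction. Let $(W,W')$ be a switch with $W\subseteq X_i$ and $W'\subseteq X_j$. Let $U+x+y$ and $U+x'+y'$ be edges of $P^\circ$ with $|U|=k-2$, where either $x,y,x',y'$ are distinct or $(x',y')=(y,x)$. In the $s$-blowup of these edges, choose an embedding $\psi$ of $K$ with $X_i$ in $B_x$, with $X_j$ in $B_y$, and with the other classes in the sets $B_w$, $w\in U$. Obtain $\psi'$ from $\psi$ by moving $W$ into $B_{x'}$ and $W'$ into $B_{y'}$, keeping the map injective. Every inner edge meets both of $W,W'$ or neither, so $\psi'$ is also an embedding of $K$.

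(b) If the switch is free, then $\psi$ and $\psi'$ extend to $F$ with the same images of $Z$. Subtracting the relations given by the two copies, we obtain
\begin{equation}\label{eq:free}
|W|\,(\phi(x')-\phi(x))+|W'|\,(\phi(y')-\phi(y))=0.
\end{equation}
Since $k\ge3$, any two vertices of $P^\circ$ lie in a common edge. Hence the case $(x',y')=(y,x)$ shows that $|W|-|W'|$ annihilates the difference of any two values of $\phi$ on vertices.

Now let $x,y,x',y'$ be distinct, and put $\Delta=\phi(U+x'+y')-\phi(U+x+y)$. By the last observation, \eqref{eq:free} gives $|W|\Delta=|W'|\Delta=0$. This holds for every free switch and the frame is coprime, so $\Delta=0$. Together with (a), this shows that edges sharing at least $k-2$ vertices have the same value.

Finally, let $e,e'$ be edges with $|e\cap e'|<k-2$. Choose a $(k-2)$-set $U$ with $e\cap e'\subseteq U\subseteq e$, and a vertex $y\in e'\setminus e$. An edge of $P^\circ$ containing $U+y$ has the same value as $e$ and meets $e'$ in more vertices than $e$ does. Repeating this step proves (b).

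(c) Let $\phi_0$ be the common value of the edges. For any embedding $\psi$ of $F$ in $P^\circ$ and any $z\in Z$ we have $\phi(\psi(z))=\phi_0-\phi(\psi(e_z\setminus\{z\}))$. Therefore
\begin{equation}\label{eq:omega}
0=\phi(\psi(V(F)))=|Z|\phi_0+\sum_{w\in V(F)\setminus Z}\omega(\{w\})\,\phi(\psi(w)).
\end{equation}
Given distinct $x,y$ and any switch, apply the construction with $(x',y')=(y,x)$, and extend $\psi$ and $\psi'$ separately to $F$. Subtracting the two instances of \eqref{eq:omega} yields
\[
(\omega(W)-\omega(W'))\,(\phi(x)-\phi(y))=0.
\]
Taking the greatest common divisor over all switches proves (c).
\end{proof}

\begin{lemma}\label{lem:gadget}
There is a finite family $\mathcal Q$ of patterns, depending only on $F$, such that:
\begin{enumerate}[\upshape(a)]
\item for each $Q\in\mathcal Q$, both $Q-u$ and $Q-u'$ have perfect $F$-tilings;
\item if $1/n\ll\mu\ll\alpha$ and $H$ is an $n$-vertex $k$-graph with $\delta(H)\ge(\rho+\alpha)n$, then for any distinct $v,v'\in V(H)$ some $Q\in\mathcal Q$ has density at least $\mu$.
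\end{enumerate}
\end{lemma}

\begin{proof}
We first define finitely many patterns, called \emph{seeds}. Start with the roots, disjoint $(k-1)$-sets $S,S'$, two further vertices $x,x'$, and the edges
\[
S+u,\qquad S+x,\qquad S'+u',\qquad S'+x'.
\]
This pattern is built from the roots by extensions, so its density is bounded below in terms of $\alpha$. If $g=1$, it is the only seed, and Lemma~\ref{lem:group}(c) gives $\phi(x)=\phi(x')$ in the group of its closure.

If $g\ne1$, add a new $(k-3)$-set $U$ and new vertices $w_1,y_1,w_2,\dots,y_{p-1},w_p$, with edges
\[
U\cup\{x,w_j,y_j\}\quad\text{and}\quad U\cup\{x',y_j,w_{j+1}\}\qquad(1\le j<p).
\]
These additions are again extensions. Put $S_j=U\cup\{x,w_j\}$. For each $1\le j<l\le p$, form a seed by adding one more vertex $y$ and the edges $S_j+y$ and $S_l+y$.

In any embedding of the pattern without $y$, the neighbourhoods of the images of $S_1,\dots,S_p$ have total size at least $(1+p\alpha)n$. Two of them therefore share at least $\alpha n/p$ vertices. Hence some seed has density bounded below in terms of $\alpha$.

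In the group of the seed indexed by $j,l$, Lemma~\ref{lem:group}(b) gives $\phi(w_{i+1})-\phi(w_i)=\phi(x)-\phi(x')$ for every $i<p$, while Lemma~\ref{lem:group}(a) gives $\phi(w_j)=\phi(w_l)$. Thus $\phi(x)-\phi(x')$ is annihilated by $l-j$. It is also annihilated by $g$, which is coprime to $l-j$ because $0<l-j<p$. So again $\phi(x)=\phi(x')$.

Now fix any seed $P$. As $\phi(x)=\phi(x')$, there are finite lists $\mathcal F_1,\mathcal F_2$ of copies of $F$ in $P^\circ$, with repetitions allowed, such that the vertex sum of $\mathcal F_1$ minus that of $\mathcal F_2$ is $x-x'$. By Lemma~\ref{lem:group}(a), there are root-free sets $R,R'$ such that $R+u$, $R+x$, $R'+u'$ and $R'+x'$ all support $F$. Append copies on $R+u$ and $R'+x'$ to $\mathcal F_1$, and copies on $R+x$ and $R'+u'$ to $\mathcal F_2$.

Each non-root vertex $w$ is now covered the same number $n_w$ of times by both lists. The root $u$ occurs only in the first list and $u'$ only in the second, each exactly once. Let $Q$ be obtained from the union of all these copies by blowing up each non-root $w$ into $n_w$ vertices. The two lists lift to perfect $F$-tilings of $Q-u'$ and $Q-u$. By (C2), $Q$ is a subpattern of $\overline P$. Let $\mathcal Q$ contain one such $Q$ for each seed. Then (a) holds, and (b) follows from (C3).
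\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:connectors}]
In this proof, \emph{many} means at least $cn^m$, where $m$ is the number of elements being chosen and $c=c(F,\alpha)>0$.

Let $v,v'$ be distinct vertices. Apply Lemma~\ref{lem:gadget} to each $H_i$. One pattern $Q\in\mathcal Q$, with $q$ non-root vertices say, has density bounded below in $H_i$ for at least $|I|/|\mathcal Q|$ colours $i$. Put $b=f(q+1)/s$. By Jensen's inequality, there are many ways to choose images for the non-root vertices, together with $b$ distinct colours, so that the resulting map embeds $Q$ in all $b$ colours. Each of the tilings in Lemma~\ref{lem:gadget}(a) has $b$ edges. So the chosen $q$ vertices and $b$ colours form a connector for $v,v'$.

Adding a disjoint edge of $J$ to a connector gives a connector with $r$ more elements, and $J$ has many edges. All connectors have size congruent to $-1$ modulo $r$. Hence there is $t_0=t_0(F)$ such that any two vertices have many connectors of size $t_0$, and also many of size $t:=t_0+r$.

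Let $i,i'$ be distinct colours, and fix $z\in Z$. Since $J$ has many edges, there are many rainbow copies of $F-z$ avoiding $i$ and $i'$. Take one, and let $S$ be the image of $e_z\setminus\{z\}$. Choose distinct unused vertices $v\in N_i(S)$ and $v'\in N_{i'}(S)$. Then choose a connector $W$ of size $t_0$ for $v,v'$ that avoids everything so far, including $i$ and $i'$. The $r-2$ elements of the copy of $F-z$, together with $v$, $v'$ and $W$, form a connector of size $t$ for $i,i'$. Indeed, when $i$ is added we complete the copy with $v$ and match $W+v'$, and the case of $i'$ is symmetric. There are many such choices.
\end{proof}

\section{Almost perfect tilings}\label{sec:cover}

A \emph{fractional matching} in a hypergraph is a nonnegative weighting of its edges in which the edges through any one vertex have total weight at most $1$. We use Kahn's form of the Frankl--R\"odl--Pippenger theorem.

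\begin{theorem}[Kahn~\cite{Kahn}]\label{thm:kahn}
For every $r$ and $\zeta>0$ there is $\eta>0$ with the following property. If $w$ is a fractional matching in an $r$-graph and $\sum_{e\ni x,x'}w(e)\le\eta$ for all distinct vertices $x,x'$, then the $r$-graph has a matching of size at least $(1-\zeta)\sum_ew(e)$.
\end{theorem}

As in~\cite{KM,BKMM,LNYZ}, we order the vertices by an optimal dual weighting and look for light copies of $F$. We control the weights of pairs by capping the edge weights in the linear program.

\begin{proof}[\bf Proof of Lemma~\ref{lem:cover}]
Choose $\eps\ll\mu\ll\zeta\ll\xi$. Put $J'=J-\cA$, $V'=V\setminus\cA$ and $I'=I\setminus\cA$. Then $|V'|=sN'$ and $|I'|=fN'$ for some $N'\ge N-\theta n$.

Let $\sigma=n^{3/2-r}$, and let $\nu$ be the largest total weight of a fractional matching in $J'$ in which every edge has weight at most $\sigma$. Every pair of elements then receives weight $O(n^{-1/2})$. By Theorem~\ref{thm:kahn}, it suffices to prove that $\nu\ge N'-4\zeta n$, since we then obtain a matching that misses at most $5r\zeta n\le\xi n$ elements.

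By linear programming duality, there is $y:V'\cup I'\to[0,1]$ such that
\begin{equation}\label{eq:dual}
\nu=y(V'\cup I')+\sigma\sum_{e\in E(J')}\max\{0,1-y(e)\},
\end{equation}
where $y(Y)=\sum_{x\in Y}y(x)$. Put $q=\lceil2\theta n\rceil$. List $V'$ in nondecreasing order of $y$, and let $L_0\subseteq L_1\subseteq L_2$ be the initial segments of sizes
\[
|L_0|=\lceil\zeta n\rceil,\qquad |L_1|=(s-\tau)(N'-q),\qquad |L_2|=(s-\tau)N'+q.
\]
Let $a_j$ be the largest value of $y$ on $L_j$. Since $|V\setminus L_2|\le\theta n+\tau N'-q\le\tau N-\theta n$,
\begin{equation}\label{eq:L2}
|N_i(S)\cap L_2|\ge\theta n\quad\text{whenever $(S,i)$ is not deficient.}
\end{equation}

The set $L_1$ has $(s-\tau)N-O(\theta)n$ vertices, and $\cH$ is not $\gamma$-extremal. So $L_1$ contains at least $\gamma n^{k+1}/2$ coloured edges with colours in $I'$. Hence at least $\gamma n/4\ge fq$ colours in $I'$ have at least $\gamma n^k/(4f)$ edges inside $L_1$. Let $I_2$ consist of $fq$ such colours, and put $I_1=I'\setminus I_2$. For $j=1,2$, let $D_j$ consist of $\lceil\zeta n\rceil$ colours of least weight in $I_j$, and let $b_j$ be the largest value of $y$ on $D_j$. Define
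\[
\Lambda_1=(s-\tau)a_0+\tau a_2+fb_1,\qquad
\Lambda_2=(s-\tau+1)a_1+(\tau-1)a_2+fb_2.
\]

\begin{claim}\label{cl:light}
For $j=1,2$, at least $\mu n^r$ edges $e$ of $J'$ satisfy $y(e)\le\Lambda_j$.
\end{claim}

\begin{proof}
By (D2) and \eqref{eq:L2}, at least $\zeta^{k+1}n^{k+1}$ tuples in $L_2\times L_0^{k-1}\times D_1$ form coloured edges. By the choice of $I_2$, the same is true of $L_1^k\times D_2$. In each case Lemma~\ref{lem:partial} gives at least $2\sqrt\mu\,n^{r-|Z|}$ partial copies. Only $O(\eps)n^{r-|Z|}$ of them make some pair $(\psi(e_z\setminus\{z\}),\chi(e_z))$ deficient. By \eqref{eq:L2}, each of the others has at least $(\theta n/2)^{|Z|}$ completions with $Z$ inside $L_2$. This yields at least $\mu n^r$ edges of $J'$ in each case.

In the first case, $C$ lies in $L_2$ and the other vertices lie in $L_0$, so the weight is at most $\Lambda_1$. In the second, $Z$ lies in $L_2$ and the other vertices lie in $L_1$. As $|Z|\le\tau-1$ and $a_1\le a_2$, the weight is at most $\Lambda_2$.
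\end{proof}

Since $\nu\le n$, Claim~\ref{cl:light} and \eqref{eq:dual} give $\sigma\mu n^r(1-\Lambda_j)\le n$. That is, $\Lambda_j\ge1-1/(\mu\sqrt n)$ for $j=1,2$.

The weights on $L_1\setminus L_0$, $L_2\setminus L_1$, $V'\setminus L_2$ and $I_j\setminus D_j$ are at least $a_0$, $a_1$, $a_2$ and $b_j$, respectively. Moreover,
\[
|L_2\setminus L_1|=(s-\tau+1)q,\qquad |V'\setminus L_2|=\tau(N'-q)+(\tau-1)q,\qquad |I_1|=f(N'-q).
\]
Summing the weights, and using $y\le1$, we conclude that
\[
\nu\ge y(V'\cup I')\ge(N'-q)\Lambda_1+q\Lambda_2-3\lceil\zeta n\rceil\ge N'-4\zeta n.\qedhere
\]
\end{proof}

\section{The extremal case}\label{sec:extremal}

We remove a small matching that covers the atypical elements and corrects the sizes of the two parts. As in~\cite{BKMM,LNYZ}, the following theorem then finishes the tiling.

\begin{theorem}[Daykin and H\"aggkvist~\cite{DH}]\label{thm:DH}
An $r$-partite $r$-graph with all classes of size $m$ has a perfect matching if every vertex lies in at least $(1-1/r)m^{r-1}$ edges.
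\end{theorem}

\begin{proof}[\bf Proof of Lemma~\ref{lem:extremal}]
Choose $\gamma\ll\lambda\ll\mu\ll\beta\ll\alpha$. Let $B_0$ be a set of $(s-\tau)N$ vertices containing at most $\gamma n^{k+1}$ coloured edges, and put $A_0=V\setminus B_0$. For $Y\subseteq V$, a \emph{$Y$-gap} is a pair $(e,i)$ in which $e$ is a $k$-set with exactly one vertex in $Y$ and $e\notin E(H_i)$. Let $d(v,Y)$ count the pairs $(S,i)$ with $S\in\binom Y{k-1}$ and $v\in N_i(S)$.

If $S\subseteq B_0$ and $(S,i)$ is not deficient, then $|N_i(S)|\ge|A_0|$, and so $|A_0\setminus N_i(S)|\le|N_i(S)\cap B_0|$. Summing and using (D2), we see that there are at most $(k+1)\gamma n^{k+1}$ $A_0$-gaps. Define
\[
A=\{v\in V:d(v,B_0)\ge\beta n^k\},\qquad B=V\setminus A.
\]
Counting coloured edges in $B_0$ gives $|A\cap B_0|\le k\gamma n/\beta$. Each vertex of $A_0\setminus A$ lies in at least $|I|\binom{|B_0|}{k-1}-\beta n^k\ge\beta n^k$ $A_0$-gaps, so $|A_0\setminus A|\le(k+1)\gamma n/\beta$. Thus $|A\triangle A_0|\le\sqrt\gamma\,n$. From now on \emph{gap} means $A$-gap. We have:
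\begin{enumerate}[(E1)]
\item the integer $D:=|A|-\tau N$ satisfies $|D|\le\lambda n$, and $|A|,|B|\ge N/2$;
\item there are at most $\lambda^2n^{k+1}$ gaps, and at most $\lambda^2n^{k+1}$ coloured edges inside $B$;
\item $d(v,B)\ge\beta n^k/2$ for $v\in A$, and $d(v,B)\le2\beta n^k$ for $v\in B$.
\end{enumerate}

The \emph{excess} of an edge $e$ of $J$ is $|e\cap A|-\tau$, and the excess of a matching is the sum over its edges. For $Y\subseteq V(F)$, a \emph{random $Y$-placement} sends the vertices of $Y$ to $A$, the other vertices to $B$, and the edges to $I$, all uniformly and independently. It is injective with probability $1-O(1/n)$. By (E1) and (E2),
\begin{equation}\label{eq:random}
\text{an edge with exactly one vertex in $Y$ is realised with probability $1-O(\lambda)$.}
\end{equation}
Every edge of $F$ has exactly one vertex in $C$. Fix some $z\in Z$.

\begin{claim}\label{cl:cover}
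Every element $x$ lies in at least $\mu n^{r-1}$ edges of $J$ of excess at most $0$.
\end{claim}

\begin{proof}
If $x\in A$, take a random $C$-placement conditioned on $\psi(z)=x$. By (E3), the edge $e_z$ is realised with probability $\Omega(\beta)$. The other edges avoid $z$, so \eqref{eq:random} applies to them. We obtain a rainbow copy of excess $0$ with probability $\Omega(\beta)$, which suffices.

If $x\in I$, condition instead on $\chi(e_z)=x$. With probability $1-O(\lambda)$, the placement is injective and realises all other edges. By (D1), there are then at least $\alpha n/2$ ways to move $z$ so that $e_z$ is realised. The excess is $0$ or $-1$.

Finally let $x\in B$. By (D1), there are $\Omega(\alpha)n^k$ triples $(U,v,i)$ with $U\in\binom{B\setminus\{x\}}{k-2}$ and $v\in N_i(U+x)$. By (E3), only $O(\beta)n^k$ of them have $v\in B$, so $\Omega(\alpha)n^k$ have $v\in A$. Fix $w\in X_2$, and take a random $C$-placement conditioned on $\psi(w)=x$. Apply Lemma~\ref{lem:jensen} to the subset of $A\times B^{k-2}\times I$ given by these triples. It shows that all inner edges containing $w$ are realised with probability at least $\beta$. The other inner edges obey \eqref{eq:random}. Ignoring the images of $Z$, we obtain $\Omega(\beta)n^{r-1-|Z|}$ partial copies through $x$. Complete each of them in $(\alpha n/2)^{|Z|}$ ways. All vertices outside $C$ lie in $B$, so the excess is at most $0$.
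\end{proof}

The next claim is the only place where the exact value in (D2) is needed.

\begin{claim}\label{cl:down}
If $h:=\kappa-D$ is positive, then $J$ has a matching of $h$ edges, each of excess $-1$.
\end{claim}

\begin{proof}
Suppose that fewer than $h$ such edges have been chosen, and let $R$ be their union. Then $|R|\le rh=O(\lambda)n$. Take a random $C$-placement, and put $S=\psi(e_z\setminus\{z\})$ and $i=\chi(e_z)$. Each of the following fails with probability $O(\lambda)$:
\begin{itemize}
\item the placement is a rainbow copy avoiding $R$, by \eqref{eq:random};
\item the pair $(S,i)$ is not deficient, by (D2);
\item $\psi(w)\notin N_i(S)$ for every vertex $w\notin C\cup e_z$, by (E2).
\end{itemize}
By (E3), the expected size of $N_i(S)\cap B\cap R$ is $O(\beta)|R|=O(\beta)h$. By Markov's inequality, this size is less than $h$ with probability $1-O(\beta)$. Fix a placement with all four properties. Since
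\[
|N_i(S)\cap B|\ge\tau N+\kappa-|A|=h,
\]
some vertex $v\in N_i(S)\cap B$ lies outside $R$. It is not in the image of $\psi$, by the third property and because $\psi(C)\subseteq A$. Moving $z$ to $v$ gives a further edge of excess $-1$.
\end{proof}

Call an integer \emph{popular} if it is the excess of at least $\mu n^r$ edges of $J$. The Frobenius-number argument in the next claim follows an idea of Gao, Han and Zhao~\cite{GHZ}.

\begin{claim}\label{cl:up}
Every integer that is at least $\kappa$ is a (possibly empty) sum of positive popular integers, with repetitions allowed.
\end{claim}

\begin{proof}
We first prove this with $s^2$ in place of $\kappa$. By Lemma~\ref{lem:connectors}, there are at least $\beta n^{t+2}$ triples $(v,v',W)$ in which $v\in A$, $v'\in B$, and $W$ is a connector of size $t$ for $v,v'$. For only $O(\mu)n^{t+2}$ of them does $W\cup\{v,v'\}$ contain an edge of $J$ whose excess is not popular. For any other triple, the perfect matchings of $W+v$ and $W+v'$ have excesses differing by $1$. Hence the popular integers have greatest common divisor $1$.

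A copy of $F$ with fewer than $\tau$ vertices in $A$ has an edge inside $B$. By (E2), therefore, no negative integer is popular. Let $d\le s$ be the least positive popular integer. The popular integers generate $\mathbb Z_d$, so every residue modulo $d$ is represented by a sum of at most $d-1$ of them. Such a sum is at most $s^2$. Adding multiples of $d$ gives every integer that is at least $s^2$.

It remains to show that $1$ is popular when the frame is triangular. Apply (D1) to the $(k-1)$-sets with exactly two vertices in $A$. For some $j\in\{2,3\}$, we find $\Omega(\alpha)n^{k+1}$ coloured edges with exactly $j$ vertices in $A$.

Suppose that $j=3$. Let $(W,W')$ be a switch showing that the frame is triangular, and put $Y=(C\setminus W)\cup W'$. Then $|Y|=\tau+1$. One outer edge has three vertices in $Y$, and every other edge has exactly one. By \eqref{eq:random}, a random $Y$-placement is a rainbow copy with probability $\Omega(\alpha)$.

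Suppose that $j=2$. Since the frame is coprime, some free switch contains a vertex. Its vertices cannot all lie in $X_1$, since they would then lie in no edge, contrary to (F3). So there is a vertex $w\notin C$ in no outer edge. Put $Y=C+w$. Lemma~\ref{lem:jensen}, applied to the coloured edges in $A\times A\times B^{k-2}\times I$, shows that a random $Y$-placement realises all edges containing $w$ with probability at least $\beta$. Every other edge obeys \eqref{eq:random}.

In both cases there are $\Omega(\beta)n^r$ rainbow copies of excess $1$, so $1$ is popular.
\end{proof}

Call an element \emph{atypical} if it lies in more than $\lambda n^k$ gaps. By (E2), there are at most $(k+1)\lambda n$ atypical elements. We build a matching $M$ in three steps.
\begin{enumerate}
\item If $D<\kappa$, start with the matching of Claim~\ref{cl:down}. Otherwise start with the empty matching. In either case its excess is at most $D-\kappa$.
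\item Cover the remaining atypical elements one at a time by disjoint edges from Claim~\ref{cl:cover}. The excess of the matching is now $D-D'$, where $\kappa\le D'=O(\lambda)n$.
\item Write $D'$ as a sum of positive popular integers by Claim~\ref{cl:up}, and add one disjoint edge of the corresponding excess for each term.
\end{enumerate}
At all times $O(\lambda)n$ elements have been used. They meet $O(\lambda)n^{r-1}$ edges through a given unused element, and $O(\lambda)n^r$ edges in all. As $\lambda\ll\mu$, the greedy choices in steps 2 and 3 are possible.

The matching $M$ has excess exactly $D$. With $m=N-|M|\ge N/2$, it therefore leaves $\tau m$ vertices of $A$, $(s-\tau)m$ vertices of $B$ and $fm$ colours. None of these is atypical. Split them into $r$ classes of size $m$ indexed by $V(F)\cup E(F)$, so that the classes indexed by $C$ lie in $A$, the other vertex classes lie in $B$, and the classes indexed by edges lie in $I$.

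A transversal of these classes is an injective placement. It fails to realise an edge only if that edge is mapped to a gap. Fix an element $x$ and choose a random transversal through it. The probability that it uses a gap containing $x$ is $O(\lambda)$, since $x$ is not atypical. The probability that it uses a gap avoiding $x$ is $O(\lambda^2)$, by (E2). Thus $x$ lies in at least $(1-1/r)m^{r-1}$ transversals that are edges of $J$. Theorem~\ref{thm:DH} now extends $M$ to a perfect matching.
\end{proof}

\section{Thresholds and odd cycles}\label{sec:thresholds}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
The upper bounds follow from Theorem~\ref{thm:rainbow} with all $H_i$ equal, taking $\alpha=1/s$ in (i) and (ii), and $\alpha$ arbitrarily small in (iii). The $k$-graph $H_{\rm ext}$ shows that $\delta(n,F)\ge\tau n/s$. It remains to prove that $\delta(n,F)\ge n/p-O(1)$ when the frame is complete and $g\ne1$. We use a modular construction of the kind found in~\cite{Myc}.

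Choose $c:V\to\mathbb Z_p$ taking each value at least $n/p-2$ times, with $\sum_{v\in V}c(v)\ne0$. Let $H$ consist of the $k$-sets whose labels sum to zero. Then $\delta(H)\ge n/p-k-1$.

Consider a copy of $F$ in $H$, and let $X_i^\circ$ be the set of vertices of $X_i$ that are not isolated in $K$. By completeness, $c$ takes a single value $c_i$ on $X_i^\circ$, and $\sum_ic_i=0$. As in \eqref{eq:omega}, the labels of the copy sum to $\sum_{w\notin Z}\omega(\{w\})c(w)$. If $w$ is isolated in $K$, then $(\{w\},\emptyset)$ is a switch, so $p\mid\omega(\{w\})$. Also $(X_1^\circ,X_i^\circ)$ is a switch for $i\ge2$, so $\omega(X_i^\circ)\equiv\omega(X_1^\circ)\pmod p$. Hence the sum is $\omega(X_1^\circ)\sum_ic_i=0$. Since the labels of $V$ do not sum to zero, $H$ has no perfect $F$-tiling.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:cycles}]
Write $\ell=2t+1$, and let the edges in cyclic order be $e_0,\dots,e_{2t}$. Suppose first that $e_0$ has a vertex $z$ of degree one. Choose $v_i\in e_i\cap e_{i+1}$ for $0\le i\le2t$, with indices modulo $\ell$, and put
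\[
Z=\{z\},\qquad X_1=\{v_1,v_3,\dots,v_{2t-1}\},\qquad X_2=\{v_0,v_2,\dots,v_{2t}\}.
\]
Each of $e_1,\dots,e_{2t}$ has one vertex in $X_1$ and one in $X_2$. The edge $e_0$ misses $X_1$ and has two vertices in $X_2$.

For $i=1,\dots,2t$ in turn, assign the unassigned vertices of $e_i$ to $X_3,\dots,X_k$ so that $e_i$ has one vertex in each class. This is possible because any vertices of $e_i$ already assigned to these classes lie in $e_{i-1}$, and hence in distinct classes. Assign the remaining vertices of $e_0\setminus\{z\}$ arbitrarily to $X_3,\dots,X_k$. The edge $e_0$ has only $k-3$ vertices in these $k-2$ classes, so after relabelling we may assume that it misses $X_3$.

No vertex covers more than two edges, so $X_1\cup Z$ is a minimum vertex cover and $\tau=t+1$. We have a frame, and the switch $(X_1,X_2)$ shows that it is triangular.

Consider the bipartite multigraph on $X_1\cup X_3$ with edges $e_i\cap(X_1\cup X_3)$ for $1\le i\le2t$. Only edges with consecutive indices can meet, and every vertex of $X_1$ has degree two. So the component of $v_1$ is either a double edge or a path with both ends in $X_3$. Its two sides form a free switch, and their sizes are either both $1$ or consecutive integers. Hence the frame is coprime, and Theorem~\ref{thm:main}(i) applies.

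Now suppose that every vertex has degree two. Then $s=\ell k/2$, so $k\ge4$ and $(\ell+1)/(2s)\le1/3$. Let $H$ consist of the $k$-sets meeting a fixed set $A$ of $\lfloor n/2\rfloor$ vertices in an odd number of vertices. Then $\delta(H)\ge n/2-k$. For a copy of $F$ in $H$, the sum $\sum_i|e_i\cap A|$ would be odd, although it counts each vertex an even number of times. So $H$ contains no copy of $F$, and $\delta(n,F)>n/2-k$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:complete}]
Let $Z$ consist of one new vertex, let $X_1,\dots,X_k$ be the original classes, and add the other new vertices to $X_3$. Every vertex cover contains a whole original class, so the hypotheses give $\tau=a_1+1$. We thus have a complete frame. It is coprime because $(X_1,X_2)$ is a free switch.

New vertices contribute $0$ to $\omega$. Apart from them, a switch consists either of two empty sets or of two whole original classes. The $i$th original class has $\omega=a_i-b_i$, so the index is the stated number $g$. Now apply Theorem~\ref{thm:main}.
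\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We close with two examples showing the limits of Theorem~\ref{thm:main}. Let $F(a_1,a_2,a_3)$ be the complete $3$-partite $3$-graph with classes $X_1,X_2,X_3$ of these sizes, together with one edge formed by two vertices of $X_2$ and a new vertex $z$.

\medskip\noindent\textbf{The additive constant.} Let $F=F(1,a,a)$ with $a\ge4$ even. Then $s=2a+2$ and $\tau=2$. The frame is coprime, and $g=\gcd(a-3,a-1)=1$. Let $H$ consist of the triples meeting a set $A$ in an odd number of vertices. In any copy of $F$, each class lies inside or outside $A$, an odd number of classes lie inside, and $z\in A$. So the excess of a copy is $0$, $a-1$ or $2a$.

The Frobenius number of the coprime pair $a-1,2a$ is $2a^2-5a+1$. Hence $H$ has no perfect tiling when $|A|=2n/s+2a^2-5a+1$. Since $\delta(H)=|A|-2$, we get
\[
\delta(n,F)\ge\tau n/s+2a^2-5a.
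\]
Thus the term $s^2$ in Theorem~\ref{thm:main}(ii) cannot be replaced by $cs^2$ for any $c<1/2$.

\medskip\noindent\textbf{Coprimality.} The frame of $F=F(2,3,4)$ is triangular but not coprime, and $\tau/s=3/10$. Label the vertices by $\mathbb Z_3$ almost equitably, with an odd number of zeros, and take the triples whose labels sum to zero. In any copy of $F$, each class has a single label, and $z$ has the label of $X_2$. So every copy contains an even number of zeros, and $\delta(n,F)\ge n/3-O(1)$.

\medskip
If $F$ has a coprime triangular frame and $F'$ has any frame, then their disjoint union has a coprime triangular frame. Theorem~\ref{thm:main}(i) therefore also covers every fixed disjoint union of odd cycles that each have a vertex of degree one. It would be interesting to allow cycles of unbounded length, in the spirit of the El-Zahar-type theorem of Cheng, Rao, Wang and Zhao~\cite{CRWZ} for loose cycles in $3$-graphs. We also leave open the threshold when the frame is not coprime, and when $X_1\cup Z$ is not a minimum vertex cover.

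\begin{thebibliography}{99}

\bibitem{BKMM} {\sc C. Bowtell, A. Kathapurkar, N. Morrison and R. Mycroft}, {\em Perfect tilings of 3-graphs with the generalised triangle}, arXiv:2505.05606.

\bibitem{CHWW} {\sc Y. Cheng, J. Han, B. Wang and G. Wang}, {\em Rainbow spanning structures in graph and hypergraph systems}, Forum Math. Sigma {\bf 11} (2023), e95.

\bibitem{CRWZ} {\sc Y. Cheng, M. Rao, G. Wang and Y. Zhao}, {\em An El-Zahar type theorem in 3-graphs under codegree condition}, arXiv:2409.20535.

\bibitem{CH} {\sc K. Corr\'adi and A. Hajnal}, {\em On the maximal number of independent circuits in a graph}, Acta Math. Acad. Sci. Hungar. {\bf 14} (1963), 423--439.

\bibitem{Cz} {\sc A. Czygrinow}, {\em Tight co-degree condition for packing of loose cycles in 3-graphs}, J. Graph Theory {\bf 83} (2016), 317--333.

\bibitem{DH} {\sc D. E. Daykin and R. H\"aggkvist}, {\em Degrees giving independent edges in a hypergraph}, Bull. Austral. Math. Soc. {\bf 23} (1981), 103--109.

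\bibitem{DHLP} {\sc M. Delcourt, C. Henderson, T. Lesgourgues and L. Postle}, {\em Hypergraph Hajnal--Szemer\'edi}, arXiv:2611.26513.

\bibitem{Erd} {\sc P. Erd\H os}, {\em On extremal problems of graphs and generalized graphs}, Israel J. Math. {\bf 2} (1964), 183--190.

\bibitem{GH} {\sc W. Gao and J. Han}, {\em Minimum codegree threshold for $C_6^3$-factors in 3-uniform hypergraphs}, Combin. Probab. Comput. {\bf 26} (2017), 536--559.

\bibitem{GHZ} {\sc W. Gao, J. Han and Y. Zhao}, {\em Codegree conditions for tiling complete $k$-partite $k$-graphs and loose cycles}, Combin. Probab. Comput. {\bf 28} (2019), 840--870.

\bibitem{HSz} {\sc A. Hajnal and E. Szemer\'edi}, {\em Proof of a conjecture of Erd\H os}, Colloq. Math. Soc. J\'anos Bolyai {\bf 4} (1970), 601--623.

\bibitem{Han} {\sc J. Han}, {\em Decision problem for perfect matchings in dense $k$-uniform hypergraphs}, Trans. Amer. Math. Soc. {\bf 369} (2017), 5197--5218.

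\bibitem{HLS} {\sc J. Han, A. Lo and N. Sanhueza-Matamala}, {\em Covering and tiling hypergraphs with tight cycles}, Combin. Probab. Comput. {\bf 30} (2021), 288--329.

\bibitem{HLTZ} {\sc J. Han, A. Lo, A. Treglown and Y. Zhao}, {\em Exact minimum codegree threshold for $K_4^-$-factors}, Combin. Probab. Comput. {\bf 26} (2017), 856--885.

\bibitem{Kahn} {\sc J. Kahn}, {\em A linear programming perspective on the Frankl--R\"odl--Pippenger theorem}, Random Structures Algorithms {\bf 8} (1996), 149--157.

\bibitem{KM} {\sc P. Keevash and R. Mycroft}, {\em A geometric theory for hypergraph matching}, Mem. Amer. Math. Soc. {\bf 233} (2015), no. 1098.

\bibitem{KO} {\sc D. K\"uhn and D. Osthus}, {\em The minimum degree threshold for perfect graph packings}, Combinatorica {\bf 29} (2009), 65--107.

\bibitem{Lang} {\sc R. Lang}, {\em Tiling dense hypergraphs}, arXiv:2308.12281.

\bibitem{LNYZ} {\sc W. Liu, X. Nie, D. Yang and L.-P. Zhang}, {\em Perfect tilings with the generalised triangle in $k$-graphs}, arXiv:2508.12311.

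\bibitem{LM} {\sc A. Lo and K. Markstr\"om}, {\em $F$-factors in hypergraphs via absorption}, Graphs Combin. {\bf 31} (2015), 679--712.

\bibitem{LWY} {\sc H. Lu, Y. Wang and X. Yu}, {\em Co-degree threshold for rainbow perfect matchings in uniform hypergraphs}, arXiv:2111.00372.

\bibitem{Myc} {\sc R. Mycroft}, {\em Packing $k$-partite $k$-uniform hypergraphs}, J. Combin. Theory Ser. A {\bf 138} (2016), 60--132.

\bibitem{RRS} {\sc V. R\"odl, A. Ruci\'nski and E. Szemer\'edi}, {\em Perfect matchings in large uniform hypergraphs with large minimum collective degree}, J. Combin. Theory Ser. A {\bf 116} (2009), 613--636.

\end{thebibliography}
\end{document}
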